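# A Sharp Threshold for Bulk Black Hole Merger from 2d CFT

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the state created by two heavy operators in a 2d CFT lies in Virasoro families above the BTZ threshold. The critical weight is a function of the Euclidean separation, fixed by the conformal modulus of an explicit quadrilateral. Below it, black hole production is exponentially unlikely in every unitary CFT, by a bound valid at finite central charge. Above it, a black hole forms with probability exponentially close to one when the OPE is sparse. At small separation we also prove that a transition occurs without any sparseness assumption. The main tool is an inequality which bounds the descendant level of a state by its stress tensor fluctuations.

## 1 Introduction

Two point particles in AdS$_3$ form a BTZ black hole when the product of their holonomies is hyperbolic [2–4]. In the dual CFT the particles are created by heavy primaries, and black holes correspond to Virasoro families with both weights above $c/24$. One would like to derive the threshold from the CFT alone.

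Banerjee and Vos [1] proposed that a transition occurs before the individual operators reach $c/24$. Their evidence is a numerically observed sign change of a function $g(h,h_p)$, which multiplies the cross ratio $x$ in the exponent of the conformal block. That evidence cannot be correct. The coefficient of $x$ comes from the single level-one descendant and equals $H_p/2$ for every external weight. In their notation this forces $g=2\pi h_p\sin(\pi\alpha_p)/[\alpha_p(2h+h_p)]$, which is positive for $0<h_p<1/4$. We show that the transition nevertheless exists, and we locate it.

Several earlier works come close to this question.

- Banerjee, Bryan and Vos [5] and Vos [6] diagnose collapse by the monodromy of the stress tensor expectation value. They argue heuristically that one conformal family dominates the state.
- Chang and Lin [7] identify the weight called $h_*$ below as the saddle dual to the vacuum block, and argue that it dominates in sparse theories. They assume semiclassical expansions of the blocks and OPE densities, and monotonicity properties observed numerically.
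- The vacuum monodromy problem is related to conical metrics on the disc in [8]. The special role of $H=c/32$ is known from the fusion kernel [9].
- For two boosted precursors, Chowdhury et al. [10] find that the mean exchanged dimension crosses the BTZ threshold. They ask whether Virasoro descendants localize the distribution of primaries.

Here we prove bounds on that distribution for the state of [1]. We assume neither exponentiation of blocks nor a saddle point approximation.

### 1.1 Methodology

By a CFT we mean a unitary theory with $c=\bar c$, a unique vacuum and a discrete spectrum. Let $\mathcal O$ be a Hermitian scalar primary of weights $(H,H)$, and set

$$h=6H/c\in(0,\tfrac14),\qquad \alpha=\sqrt{1-4h},\qquad r=e^{-\sigma},\qquad x=\tanh^2\sigma .$$

We consider the states

$$\psi_{\sigma,\sigma}=r^{4H}\mathcal O(r)\mathcal O(-r)|0\rangle,\qquad \psi_{\sigma+a,\bar\sigma+\bar a}=e^{-aL_0-\bar a\bar L_0}\psi_{\sigma,\bar\sigma}.$$

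The head-on collision of [1] has $\bar\sigma=\sigma\ll1$. Taking $\bar\sigma\ne\sigma$ adds angular momentum.

A Virasoro family $p$ has weights $(H_p,\bar H_p)=\frac c6(h_p,\bar h_p)$ and dimension $\Delta_p=H_p+\bar H_p$. For a set $S$ of families with projector $\Pi_S$, define

$$Z_S=\|\Pi_S\psi\|^2,\qquad Z=\|\psi\|^2,\qquad \Pr(S)=Z_S/Z .$$

These probabilities are conserved in Lorentzian time. We say that a black hole forms if $h_p,\bar h_p>1/4$.

Our method is to tie the primary weight to the energy by two opposite inequalities, and then to control the energy by crossing symmetry.

### 1.2 Results and overview

For $d>2\max(0,\operatorname{arsinh}\cot\pi\alpha)$ consider the quadrilateral

$$\Omega(\alpha,d)=\Big\{a+ib:\ 0<b<\tfrac\pi2,\ \ 0<a<\tfrac d2-\operatorname{arsinh}(\cot\pi\alpha\,\sin b)\Big\}.$$

Let $\operatorname{mod}\Omega$ be the extremal distance between its left and right sides. Define $d$ and $h_*(\sigma)$ by

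$$\operatorname{mod}\Omega(\alpha,d)=\frac{K(1-x)}{K(x)},\qquad \cos\Big(\frac\pi2\sqrt{1-4h_*}\Big)=\sin\pi\alpha\,\cosh\frac d2, \tag{1.1}$$

where $K(x)=\frac\pi2\,{}_2F_1(\frac12,\frac12;1;x)$ and $h_*>0$. We will show that $h_*>1/4$ exactly when $h>h_c(\sigma)$. The critical curve is given by

$$\frac{K(1-x)}{K(x)}=\operatorname{mod}\Omega\big(\alpha,\,2\operatorname{arsinh}(-\cot\pi\alpha)\big),\qquad \tfrac12<\alpha<1 . \tag{1.2}$$

The function $h_c$ increases strictly from $0$ to $3/16$, and $h_c(\sigma)\sim\sigma/2\pi$ as $\sigma\to0$.

Let $\sigma_{\rm sd}=\operatorname{arsinh}1$ be the self-dual point $x=1/2$. Call a sequence of CFTs with $c\to\infty$ and fixed $h$ *sparse* if the following holds for some $\delta>0$. At $x=\bar x=1/2$, the families with $\Delta_p\le(\sqrt2+\delta)\,2H$ contribute at most $e^{o(c)}$ times the vacuum family. This is a condition of the type used in [7, 11]. It holds, for example, if $\mathcal O\times\mathcal O$ contains no non-vacuum primary in that range.

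**Theorem 1.** The following hold, together with their right-moving copies. The rates $I_\pm>0$ depend only on $h,\sigma,\eta$ and are given in (6.1).

**(a)** In every CFT and at every $c$, $\langle h_p\rangle\le h_*(\sigma)$. For $\eta>h_*(\sigma)$,
$$\Pr(h_p\ge\eta)\le e^{-cI_+}.$$
If $\bar\sigma=\sigma$, then also $\Pr(h_p+\bar h_p\ge2\eta)\le e^{-2cI_+}$.

**(b)** In a sparse sequence, for $\sigma,\bar\sigma<\sigma_{\rm sd}$ and $0\le\eta<h_*(\sigma)$,
$$\Pr(h_p\le\eta)\le e^{-cI_-+o(c)}.$$

**(c)** Fix $\gamma>\gamma_u=\cosh(\pi/2)/[\pi(4-2\sqrt2)]\approx0.68$. For all small enough $\sigma=\bar\sigma$ there are $\kappa,c_0>0$ such that, in every CFT with $h=\gamma\sigma$ and $c\ge c_0$,
$$\Pr(\Delta_p\le c/12)\le e^{-\kappa c}.$$

In a sparse theory with $\sigma,\bar\sigma<\sigma_{\rm sd}$, the weights therefore concentrate at $(h_*(\sigma),h_*(\bar\sigma))$. The probability of a black hole tends to $1$ if $h>h_c(\max(\sigma,\bar\sigma))$, and to $0$ if the inequality is reversed.

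In an arbitrary large-$c$ theory, a head-on collision at small $\sigma$ crosses the BTZ mass gap within the window

$$\frac1{2\pi}\le\frac h\sigma\le\gamma_u .$$

Section 2 collects the exact kinematics, and section 3 reviews the monodromy of Hill's equation. Section 4 solves the vacuum monodromy problem. Section 5 relates the primary weight to the energy, and section 6 proves Theorem 1. The appendix treats the limit $\sigma\to0$.

## 2 Kinematics of the two-operator state

Write $\langle\cdot\rangle_S$ for expectation values in $\Psi=\Pi_S\psi/\sqrt{Z_S}$. The rescaled energy and its variance are

$$\mathcal E_S=\frac6c\langle L_0\rangle_S=-\frac3c\,\partial_\sigma\log Z_S,\qquad V=\operatorname{Var}_S L_0=-\frac c{12}\,\partial_\sigma\mathcal E_S. \tag{2.1}$$

We omit the subscript when $S$ contains all families.

### 2.1 Ward identities

Apply $[L_n,\mathcal O(z)]=(z^{n+1}\partial+(n+1)Hz^n)\mathcal O(z)$ to both insertions. The cases $n=0,-1$ eliminate the derivatives. Since $\Pi_S$ commutes with the $L_n$, for $n\ge0$ we obtain

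$$L_n\Psi=r^n(L_0+2nH)\Psi\quad(n\text{ even}),\qquad L_n\Psi=r^{n+1}L_{-1}\Psi\quad(n\text{ odd}). \tag{2.2}$$

The case $n=1$, with $[L_1,L_{-1}]=2L_0$, gives

$$\langle L_{\pm1}\rangle_S=0,\qquad \|L_{-1}\Psi\|^2=\frac{2\langle L_0\rangle_S}{1-r^4}. \tag{2.3}$$

Let $T(\theta)=\sum_nL_ne^{-in\theta}-c/24$. Its expectation value depends on $S$ only through $\mathcal E_S$. Summing the modes gives $\frac6c\langle T\rangle_S=W_{\mathcal E_S,\sigma}$, where

$$W_{\mathcal E,\sigma}=\mathcal EP-2h\,\partial_\sigma P-\tfrac14,\qquad P=\sum_{k\in\mathbb Z}r^{2|k|}e^{2ik\theta}>0 .$$

With $D=\sinh^2\sigma+\sin^2\theta$ this reads

$$W_{\mathcal E,\sigma}+\frac14=\frac{\mathcal E\sinh\sigma\cosh\sigma-2h\cosh2\sigma}{D}+\frac{h\sinh^22\sigma}{D^2}. \tag{2.4}$$

### 2.2 Crossing symmetry

In terms of $G(x,\bar x)=\langle\mathcal O(0)\mathcal O(x,\bar x)\mathcal O(1)\mathcal O(\infty)\rangle$ we have

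$$Z=(4\cosh\sigma\cosh\bar\sigma)^{-4H}G(x,\bar x).$$

By OPE convergence and analyticity, $G(x,\bar x)=G(1-x,1-\bar x)$ for independent $x,\bar x\in(0,1)$. The map $x\to1-x$ sends $\sigma$ to $\tilde\sigma$, where

$$\sinh\sigma\sinh\tilde\sigma=1,\qquad d\tilde\sigma=-\frac{d\sigma}{\sinh\sigma}.$$

Differentiating the crossing equation gives

$$\mathcal E\sinh\sigma+\tilde{\mathcal E}=2h\cosh\sigma, \tag{2.5}$$

where $\tilde{\mathcal E}$ is the energy at $(\tilde\sigma,\tilde{\bar\sigma})$. In particular $\mathcal E=\bar{\mathcal E}=\sqrt2\,h$ at $\sigma=\bar\sigma=\sigma_{\rm sd}$, as observed in [12].

The same relation governs the potential. Put $z=e^{i\theta}$ and $e^{i\tilde\theta}=(1+z)/(1-z)$, so that $\sin\theta\sin\tilde\theta=1$. Substitution in (2.4) shows that

$$\big(W_{\mathcal E,\sigma}+\tfrac14\big)d\theta^2=\big(W_{\tilde{\mathcal E},\tilde\sigma}+\tfrac14\big)d\tilde\theta^2 \tag{2.6}$$

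whenever (2.5) holds. The unit circle of the crossed channel is the imaginary $z$-axis.

## 3 Review of the monodromy of Hill's equation

A *frame* is an orientation-preserving analytic diffeomorphism $\phi$ of the circle with $\phi(\theta+\pi)=\phi(\theta)+\pi$. We say that a potential $W$ has *weight* $\eta$ if, in some frame,

$$W=\big(\eta-\tfrac14\big)\phi'^2-\tfrac12\{\phi,\theta\}. \tag{3.1}$$

The next lemma is a standard part of the theory of coadjoint orbits [13, 6]. We include the construction because we need its dependence on parameters.

**Lemma 1.** For each $\eta>-3/4$ there is exactly one value $\mathcal E=E(\eta,\sigma)$ at which $W_{\mathcal E,\sigma}$ has weight $\eta$. The function $E$ and the frame are analytic in $\eta,\sigma,h$. Moreover $\partial_\eta E>0$, and $E\to\infty$ as $\eta\to\infty$.

*Proof.* Let $M(\theta)$ be the transfer matrix of $u''=Wu$ from $\theta$ to $\theta+\pi$. Put $\mathcal D=\frac12\operatorname{Tr}M$ and $y=M_{12}$. A potential of weight $\eta>-3/4$ has

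$$\mathcal D=\cos\big(\tfrac\pi2\sqrt{1-4\eta}\big)>-1, \tag{3.2}$$

and no nonzero solution has two zeros in a closed interval of length $\pi$.

Regard $-\mathcal E$ as a spectral parameter with positive weight function $P$. By oscillation theory [14], these two properties hold exactly when $-\mathcal E$ lies below the first antiperiodic eigenvalue. On this half-line $y>0$, and $\mathcal D$ runs from $-1$ to $\infty$. First-order perturbation theory gives $\partial_{\mathcal E}\mathcal D=\frac12\int_0^\pi Py\,d\theta>0$. So (3.2) determines $\mathcal E$ uniquely and analytically.

The equations $M'=\big[\big(\begin{smallmatrix}0&1\\W&0\end{smallmatrix}\big),M\big]$ and $\det M=1$ give

$$Wy^2+\tfrac14y'^2-\tfrac12yy''=\mathcal D^2-1 .$$

Hence (3.1) holds with some constant for $\phi'\propto1/y$. Changes of frame preserve $\mathcal D$ and the property of the zeros, so the constant is $\eta-\frac14$. ∎

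We write $\mathfrak h(\mathcal E,\sigma)$ for the inverse function of $E(\cdot,\sigma)$.

## 4 Four heavy operators: the vacuum channel

Define the energy at which the crossed potential has weight zero:

$$E_*(\sigma)=\frac{2h\cosh\sigma-E(0,\tilde\sigma)}{\sinh\sigma}. \tag{4.1}$$

**Proposition 1.** Equations (1.1) have a unique solution, and $E_*(\sigma)=E(h_*(\sigma),\sigma)$. The function $h_*$ is continuous and strictly decreasing, and diverges as $\sigma\to0$. It exceeds $1/4$ exactly when $h>h_c(\sigma)$.

*Proof.* Moving the right side of $\Omega$ outwards strictly increases its modulus. So $\operatorname{mod}\Omega$ increases continuously with $d$ and with $\alpha$. It tends to $0$ at the lower end of the range of $d$, where the two sides touch, and to $\infty$ as $d\to\infty$. Thus $d$ is unique and decreases with $\sigma$. This gives the stated monotonicity and divergence of $h_*$.

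Consider the quarter disc with vertices $0,r,1,i$. The variable $X=\sin^2\theta$ maps it to a half-plane with marked points $\infty,-\sinh^2\sigma,0,1$. The extremal distance between $[0,i]$ and $[r,1]$ is therefore $K(1-x)/K(x)$. By (1.1) there is a conformal map $\xi(z)$ onto $\Omega$ that takes these two sides to the left and right sides.

Put $w=\tanh(\xi/2)$. The image of $w$ lies in the Poincaré disc. It is bounded by the two axes, the unit circle and a geodesic $\Gamma$. This geodesic meets the real axis at distance $d/2$ from the origin, with interior angle $\pi\alpha$. The other three angles are right angles.

By Schwarz reflection, $\frac12\{w,z\}dz^2$ extends to a rational quadratic differential. Its only poles are at $\pm r^{\pm1}$, and they are double with coefficient $(1-\alpha^2)/4=h$. Such differentials form the one-parameter family (2.4). Hence $\frac12z^2\{w,z\}=W_{\mathcal E,\sigma}+\frac14$ for a real $\mathcal E$.

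The reflected map $w$ restricts to an analytic diffeomorphism of the extended imaginary axis, and satisfies $w(1/z)=1/w(z)$ there. It is thus a frame in which the crossed potential has weight zero. By (2.6) and Lemma 1, $\mathcal E=E_*(\sigma)$.

On the unit circle, the reflections in $\theta=\pi/2$ and $\theta=0$ act on $w$ as the reflections in the imaginary diameter and in $\Gamma$. Put $\tau=\sin\pi\alpha\cosh(d/2)$. Hyperbolic trigonometry gives three cases:

- If $\tau<1$, the two geodesics meet at an acute angle $\beta$ with $\cos\beta=\tau$.
- If $\tau=1$, they share an endpoint.
- If $\tau>1$, they are a distance $\beta$ apart with $\cosh\beta=\tau$.

In each case the product of the two reflections lies in a one-parameter group of isometries with no fixed point on the arc from $w(1)$ to $w(i)$. The group parameter along this arc, rescaled to length $\pi/2$ and extended by reflection, is a frame in which the potential is constant. Its weight $\eta$ obeys $\cos(\frac\pi2\sqrt{1-4\eta})=\tau$, so $\eta=h_*$.

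Finally, $h_*>1/4$ means $\tau>1$. For $\alpha\le1/2$ this holds throughout the allowed range of $d$. For $\alpha>1/2$ it means $\sinh(d/2)>-\cot\pi\alpha$, and equality gives (1.2). The right side of (1.2) increases strictly from $0$ to $\infty$ as $\alpha$ runs over $(\frac12,1)$. Hence $h_c$ increases strictly from $0$ to $3/16$. ∎

The second equation in (1.1) is the classical relation for two defects at rest at geodesic distance $d$ [2]. The first converts the boundary separation into $d$, with full backreaction. At $\alpha=1/2$ the domain is a rectangle and $4h_*=1+K(1-x)^2/K(x)^2$, in agreement with [7].

## 5 Primary weight and energy

### 5.1 An upper bound on the weight

We use the following result [15, 16]. On each unitary highest-weight module, a diffeomorphism $\phi$ of the circle is implemented by a unitary $U$ that preserves smooth vectors, and $\ell_n=U^\dagger L_nU$ is given by

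$$\ell_n-\frac c{24}\delta_{n0}=\int_0^{2\pi}\frac{d\theta}{2\pi}\,\frac{e^{in\phi}}{\phi'}\Big(T+\frac c{12}\{\phi,\theta\}\Big). \tag{5.1}$$

Since $U$ acts within each family, $\ell_0\ge H_p$. This is the mechanism behind the quantum energy inequality of [16].

Choose the frame of Lemma 1 for a weight $\eta\ge0$, and take the expectation value in $\Psi$. This gives

$$\langle h_p\rangle_S\le\eta+\big(\mathcal E_S-E(\eta,\sigma)\big)\int_0^{2\pi}\frac{d\theta}{2\pi}\frac P{\phi'}. \tag{5.2}$$

The integral is positive. Taking $\eta=0$ shows that $\mathcal E_S\ge E(0,\sigma)$. Taking $\eta=\mathfrak h(\mathcal E_S,\sigma)$ then gives $\langle h_p\rangle_S\le\mathfrak h(\mathcal E_S,\sigma)$. Applying the first of these bounds in the crossed channel and using (2.5), we find

$$E(0,\sigma)\le\mathcal E\le E_*(\sigma). \tag{5.3}$$

No large-$c$ approximation has been made.

### 5.2 An inequality for descendants

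A lower bound on $h_p$ cannot follow from $\langle T\rangle$ alone. For example, the vacuum family contains states with arbitrarily large constant $\langle T\rangle$. The missing information is in the fluctuations. These are measured by

$$Q=\sum_{n\ge1}L_{-n}L_n,$$

the nontrivial part of the first nonlinear quantum KdV charge.

**Theorem 2.** Let $c\ge60$. On any irreducible unitary highest-weight module, with level operator $N=L_0-H_p$,

$$Q\ \ge\ \tfrac12(L_0-1)\min(N,c/60). \tag{5.4}$$

Consequently every smooth unit vector in a direct sum of such modules obeys

$$\langle N\rangle\le1+\sqrt{2\langle Q\rangle}+120\langle Q\rangle/c. \tag{5.5}$$

*Proof.* We combine a Bochner-type identity with induction on the level. Put

$$\epsilon=60/c,\qquad \nu_N=\min(N,1/\epsilon),\qquad \mu_N=\tfrac12(H_p+N-1)\nu_N .$$

At level $0$ both sides of (5.4) vanish. At level $1$, $Q=2H_p\ge\mu_1$.

Let $v$ be a unit eigenvector of $Q$ at level $N\ge2$, with eigenvalue $\lambda$. Write $L=H_p+N$ and $v_n=L_nv$. Then $\lambda=\sum_n\|v_n\|^2$, which is positive by irreducibility. We have

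$$\lambda^2=\Big\|\sum_nL_{-n}v_n\Big\|^2=\sum_{m,n}\langle L_nv_m,L_mv_n\rangle+\sum_{m,n}\langle v_m,[L_m,L_{-n}]v_n\rangle .$$

Use $L_mv_n-L_nv_m=(m-n)v_{m+n}$ in the first sum. With $Y=\sum_{k,n\ge1}\|L_kv_n\|^2=\sum_n\langle v_n,Qv_n\rangle$, we obtain

$$\begin{aligned}\lambda^2=Y&+2\operatorname{Re}\sum_{m>n\ge1}(m+n)\langle v_m,L_{m-n}v_n\rangle\\&+\sum_m\Big[2m(L-m)+\frac c{12}(m^3-m)-\frac12\sum_{n=1}^{m-1}(m-2n)^2\Big]\|v_m\|^2 .\end{aligned}$$

Each cross term is at least $-\epsilon\|L_{m-n}v_n\|^2-\epsilon^{-1}(m+n)^2\|v_m\|^2$. Since $\epsilon\le1$, the total loss in the coefficient of $\|v_m\|^2$ is at most

$$\frac1\epsilon\sum_{n=1}^{m-1}\Big[(m+n)^2+\frac{(m-2n)^2}2\Big]=\frac{m(m-1)(5m-1)}{2\epsilon}\le\frac c{24}(m^3-m).$$

The induction hypothesis gives $Y\ge\sum_m\mu_{N-m}\|v_m\|^2$. Therefore

$$\lambda^2\ge\sum_{m=1}^N\Big[(1-\epsilon)\mu_{N-m}+2m(L-m)+\frac c{24}(m^3-m)\Big]\|v_m\|^2. \tag{5.6}$$

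It remains to show that each bracket is at least $\mu_N$. From $0\le\nu_N-\nu_{N-m}\le m$ and $\epsilon\nu_{N-m}\le1$ we get

$$\mu_N-(1-\epsilon)\mu_{N-m}\le m(L-m)+\tfrac12m\,\nu_N .$$

For $m=1$, we have $\frac12\nu_N\le N/2\le L-1$. For $m\ge2$, we have $\frac12\nu_N\le c/120\le\frac c{24}(m^2-1)$. Thus (5.6) gives $\lambda^2\ge\mu_N\lambda$, which proves (5.4).

On a joint eigenspace of $N$ and $Q$ with $N\ge1$, (5.4) implies $(N-1)^2\le2Q$ or $N-1\le120Q/c$. Jensen's inequality then gives (5.5). ∎

### 5.3 A lower bound on the weight

**Lemma 2.** Let $c\ge60$, let $\sigma$ lie in a compact subset of $(0,\infty)$, and suppose $\mathcal E_S\le\mathcal E_{\max}$. Then

$$\mathfrak h(\mathcal E_S,\sigma)-\langle h_p\rangle_S\le C(\zeta+\zeta^2),\qquad \zeta^2=\frac{1+|\partial_\sigma\mathcal E_S|}{c}.$$

The constant $C$ depends only on $h$, $\mathcal E_{\max}$ and the compact set.

*Proof.* Use the frame of $W_{\mathcal E_S,\sigma}$. By (3.1) and (5.1),

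$$\langle\ell_n\rangle_S=\tfrac c6\,\mathfrak h(\mathcal E_S,\sigma)\,\delta_{n0}.$$

With $L_m^\circ=L_m-\langle L_m\rangle_S$, it follows that for $n\ge1$

$$\ell_n\Psi=\sum_{m\in\mathbb Z}f_{nm}L_m^\circ\Psi,\qquad f_{nm}=\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{e^{in\phi-im\theta}}{\phi'} .$$

The parameters range over a compact set, so the frames are analytic in a common strip. Shift the contour to $\operatorname{Im}\theta=b$, with $b>0$ small and below the smallest allowed $\sigma$. On this line $\operatorname{Im}\phi\ge a>0$, and hence $|f_{nm}|\le Ce^{-an+bm}$.

For $m\ge0$, equations (2.2) and (2.3) give $\|L_m^\circ\Psi\|\le Cr^m\sqrt{c+V}$. For the negative modes,

$$\|L_{-m}^\circ\Psi\|^2=\|L_m^\circ\Psi\|^2+2m\langle L_0\rangle_S+\tfrac c{12}(m^3-m).$$

Thus $\sum_me^{bm}\|L_m^\circ\Psi\|\le C\sqrt{c+V}$. By (2.1),

$$\langle Q\rangle_{U\Psi}=\sum_{n\ge1}\|\ell_n\Psi\|^2\le C(c+V)\le Cc^2\zeta^2 .$$

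Now apply (5.5) to $U\Psi$, for which $\langle N\rangle=\frac c6\big(\mathfrak h(\mathcal E_S,\sigma)-\langle h_p\rangle_S\big)$. ∎

The variance can be of order $c^2$ at a first-order transition. It is a total derivative, however, so its integral over $\sigma$ is under control.

**Lemma 3.** Fix $\eta\ge0$, $B>0$ and $\sigma<\sigma'$. Let $c\ge60$, and suppose every family in $S$ has $h_p\le\eta$. Then either $Z_S(\sigma,\bar\sigma)\le e^{-Bc}Z(\sigma,\bar\sigma)$, or

$$\log\frac{Z_S(\sigma,\bar\sigma)}{Z_S(\sigma',\bar\sigma)}\le\frac c3\int_\sigma^{\sigma'}E(\eta,s)\,ds+C\sqrt c .$$

The constant $C$ is independent of $c$, $S$, $\bar\sigma$ and the theory.

*Proof.* Suppose the first alternative fails. Since $\mathcal E_S$ decreases with $\sigma$, (5.3) gives

$$\frac{c\sigma}6\,\mathcal E_S(\sigma)\le\log\frac{Z_S(\sigma/2,\bar\sigma)}{Z_S(\sigma,\bar\sigma)}\le Bc+\frac c3\int_{\sigma/2}^\sigma E_*(s)\,ds .$$

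So $\mathcal E_S$ is monotone and uniformly bounded on $[\sigma,\sigma']$. It follows that $\int\zeta^2ds\le C/c$, and hence $\int\zeta\,ds\le C/\sqrt c$.

By Lemma 2 and the smoothness of $E$, we have $\mathcal E_S\le E(\eta,s)+C(\zeta+\zeta^2)$. Integrating and using (2.1) proves the claim. ∎

## 6 The merger transition

Let $\sigma_\eta$ solve $h_*(\sigma_\eta)=\eta$, with $\sigma_\eta=\infty$ if there is no solution. The rates in Theorem 1 are

$$I_+=\frac13\int_{\sigma_\eta}^{\sigma}\big[E(\eta,s)-E_*(s)\big]ds,\qquad I_-=\frac13\int_{\sigma}^{\min(\sigma_\eta,\sigma_{\rm sd})}\big[E_*(s)-E(\eta,s)\big]ds. \tag{6.1}$$

By Proposition 1 and Lemma 1, each is positive in the range where it is used.

### 6.1 Below the threshold: proof of (a)

Section 5.1 gives $\langle h_p\rangle\le\mathfrak h(\mathcal E,\sigma)\le\mathfrak h(E_*,\sigma)=h_*$.

For $S=\{h_p\ge\eta\}$, inequality (5.2) gives $\mathcal E_S\ge E(\eta,s)$ at every $s$. Together with (5.3), this implies

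$$\partial_s\log\frac{Z_S(s,\bar\sigma)}{Z(s,\bar\sigma)}\le-\frac c3\big[E(\eta,s)-E_*(s)\big].$$

Integrate from $\sigma_\eta$, where the ratio is at most one, to $\sigma$. This gives the first probability bound.

For $S=\{h_p+\bar h_p\ge2\eta\}$ on the diagonal, add (5.2) to its right-moving copy. This yields $\mathcal E_S+\bar{\mathcal E}_S\ge2E(\eta,s)$. Integration along the diagonal then gives twice the rate. ∎

### 6.2 Above the threshold: proof of (b)

At the self-dual point $\langle L_0+\bar L_0\rangle=2\sqrt2H$. By Markov's inequality, the families with $\Delta_p\le(\sqrt2+\delta)2H$ have probability at least $\delta/(\sqrt2+\delta)$. Sparseness therefore implies that the vacuum contribution obeys $Z_0\ge e^{-o(c)}Z$ at that point.

Define

$$\Phi(\sigma,\bar\sigma)=\log Z(\sigma,\bar\sigma)+\frac c3\Big(\int_{\sigma_{\rm sd}}^\sigma+\int_{\sigma_{\rm sd}}^{\bar\sigma}\Big)E(0,s)\,ds ,$$

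and define $\Phi_0\le\Phi$ in the same way from $Z_0$. By (5.3), $\Phi$ is non-increasing in each variable.

Apply Lemma 3 to the vacuum family, with $\eta=0$, starting at the self-dual point. The first alternative is excluded for large $c$. Since $Z_0$ is a product of left and right blocks, for fixed $s,\bar s\ge\sigma_{\rm sd}$ we get

$$\Phi(\sigma_{\rm sd},\sigma_{\rm sd})\ge\Phi(s,\bar s)\ge\Phi_0(s,\bar s)\ge\Phi_0(\sigma_{\rm sd},\sigma_{\rm sd})-O(\sqrt c)\ge\Phi(\sigma_{\rm sd},\sigma_{\rm sd})-o(c).$$

So $\Phi$ is constant on this quadrant up to $o(c)$.

Let $\sigma'=\min(\sigma_\eta,\sigma_{\rm sd})$. Equations (2.5) and (4.1) give

$$\frac c3\int_\sigma^{\sigma'}(E_*-\mathcal E)\,ds=\Phi(\tilde\sigma',\tilde{\bar\sigma})-\Phi(\tilde\sigma,\tilde{\bar\sigma})=o(c).$$

Equivalently,

$$\log\frac{Z(\sigma,\bar\sigma)}{Z(\sigma',\bar\sigma)}=\frac c3\int_\sigma^{\sigma'}E_*\,ds-o(c).$$

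Now apply Lemma 3 to $S=\{h_p\le\eta\}$ with $B>I_-$, and use $Z_S(\sigma',\bar\sigma)\le Z(\sigma',\bar\sigma)$. Either alternative gives $\Pr(S)\le e^{-cI_-+o(c)}$. ∎

### 6.3 Theories without sparseness: proof of (c)

Along the diagonal, $\mathcal E+\bar{\mathcal E}$ is decreasing and equals $2\sqrt2h$ at $\sigma_{\rm sd}$. By (2.5), every CFT therefore obeys

$$\mathcal E+\bar{\mathcal E}\ge\frac{(4\cosh s-2\sqrt2)\,h}{\sinh s},\qquad s\le\sigma_{\rm sd}. \tag{6.2}$$

The appendix shows that, as $s\to0$ with $h/s$ bounded,

$$E(\eta,s)\to F(\eta)=\frac1\pi\cos\Big(\frac\pi2\sqrt{1-4\eta}\Big).$$

The product formula for the cosine shows that $F$ is increasing and convex on $\eta\ge0$, with $F(0)=0$. Hence $F(\eta)+F(\bar\eta)\le F(\eta+\bar\eta)$.

The condition $\gamma>\gamma_u$ says that $(4-2\sqrt2)\gamma>F(\frac12)$. Choose $\delta>0$ such that

$$\frac{(4-2\sqrt2)\gamma}{1+\delta}>F\big(\tfrac12+\delta\big),$$

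and put $\sigma'=(1+\delta)\sigma$. Cover $\{h_p+\bar h_p\le\frac12\}$ by finitely many sets $S=\{h_p\le\eta,\ \bar h_p\le\bar\eta\}$ with $\eta+\bar\eta\le\frac12+\delta$. For small $\sigma$, the right side of (6.2) exceeds $E(\eta,s)+E(\bar\eta,s)$ by a positive constant on $[\sigma,\sigma']$.

Apply Lemma 3 first in the left variable and then in the right variable, with $B$ large. If the first alternative occurs at either step, then $\Pr(S)\le e^{-c}$ for large $c$. Otherwise

$$\log\Pr(S)\le-\frac c3\int_\sigma^{\sigma'}\big[\mathcal E+\bar{\mathcal E}-E(\eta,s)-E(\bar\eta,s)\big]ds+C\sqrt c ,$$

with the energies evaluated on the diagonal. This is at most a negative multiple of $c$ for large $c$. Summing over the finitely many sets proves (c). ∎

## 7 Discussion

The transition depends on the separation as well as on the weight. In a sparse theory at small $\sigma$ it occurs at $H\simeq c\sigma/12\pi$, parametrically below $c/24$. With $c=3/2G_N$, each particle then carries energy $2H/\sigma\simeq1/4\pi G_N$. This is the classical threshold for a head-on collision of massless particles [3, 4].

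In the same limit, part (a) bounds the production of black holes below threshold in any unitary CFT. For fixed $\varrho=\sigma/2\pi h>1$, equations (6.1) and (A.1) give

$$\Pr(\Delta_p\ge c/12)\le\exp\big[-8H\,(\varrho-1-\log\varrho)\,(1+o(1))\big].$$

Because the projectors commute with the Hamiltonian, Theorem 1 holds at all Lorentzian times. Up to an error that is exponentially small in norm, the evolving state stays on one side of the BTZ threshold.

We have not shown that the return amplitude decays at late times, and this cannot follow from unitarity and crossing alone. Parts (a) and (c) apply to tensor powers of the Ising model, with $\mathcal O$ a product of spin fields, and these theories have exact revivals. The distribution of primaries is the signature that survives in every theory.

Two limitations remain. Sharpness of the curve $h_c$ rests on the sparseness hypothesis in part (b), which we have not verified in an explicit holographic theory. Part (c) is unconditional, but it bounds only the total dimension, and we do not claim that $\gamma_u$ is optimal.

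## A The limit of small separation

Put $h=\gamma\sigma$ and let $\sigma\to0$ with $\gamma$ and $\mathcal E$ bounded. Write $W=\mathcal E-\frac14+\Sigma'$, where

$$\Sigma=\sum_{k\ne0}r^{2|k|}\,(\mathcal E+4h|k|)\,\frac{e^{2ik\theta}}{2ik}.$$

The term proportional to $h$ has squared $L^2$ norm $O(h^2/\sigma)$, which tends to zero. The other term converges in $L^2$ to a sawtooth.

In terms of the quasi-derivative $q=u'-\Sigma u$ [17], Hill's equation becomes

$$u'=q+\Sigma u,\qquad q'=\big(\mathcal E-\tfrac14-\Sigma^2\big)u-\Sigma q .$$

The coefficients converge in $L^1$. By Gronwall's inequality the solutions converge uniformly to those for the potential

$$W=\pi\mathcal E\sum_j\delta(\theta-j\pi)-\tfrac14 .$$

This potential has $\mathcal D=\pi\mathcal E$. For $\mathcal E>-1/\pi$ it has the two properties used in Lemma 1, and both are stable under this convergence. Hence $E(\eta,\sigma)\to F(\eta)$, locally uniformly in $\eta\ge0$ and $\gamma$.

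In the crossed channel $\tilde r=\tanh(\sigma/2)$. Sturm comparison with the constant potential $-\frac14$ gives

$$|E(0,\tilde\sigma)|\le2h\,\sup_\theta\big|\partial_{\tilde\sigma}P/P\big|=O(h\sigma^2).$$

By (4.1) and Proposition 1,

$$E_*\to2\gamma,\qquad \cos\Big(\frac\pi2\sqrt{1-4h_*}\Big)\to2\pi\gamma. \tag{A.1}$$

In particular $h_c(\sigma)/\sigma\to1/2\pi$.
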